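\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remarks}{Remarks}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\calO}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\title{Circular limit cycles of polynomial vector fields on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction ({\rm limit cycles versus invariant circles})}

Hilbert's 16th problem asks how many limit cycles a polynomial vector field of a given degree can have. A basic special case counts only the limit cycles which are circles. For the plane it was studied in \cite{LRRS} and \cite{JS}. On the sphere, invariant circles of homogeneous fields were studied in \cite{LP}, and invariant parallels and meridians were counted in \cite{LM}. For arbitrary circles and a field of degree $m$ on the sphere, the extactic determinant of \cite{P} gives the upper bound $6m-3$. As far as we know, the exact maximum has not been determined.

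We show that for every $m\ge2$ the maximal number of circular limit cycles on the sphere is $2m-3$. For homogeneous fields it is $2m-3$ if $m$ is odd and $2m-4$ if $m$ is even. The number $2m-3$ is also the exact maximum for elliptic limit cycles on a hyperboloid or an elliptic paraboloid. This solves the planar problem for equations $\dot w=F(w,\bar w)$ of degree $m$ in $w$ and $m-1$ in $\bar w$.

In \cite{LRRS} it is stated that a planar field of total degree $n$ with $n$ invariant circles is Darboux integrable, and that it has at most $n-1$ circular limit cycles. Stereographic projection from a zero of the field would then give the bound $2m-2$ on the sphere. We use neither statement, and in Section~4 we give a counterexample to the first one. We do not decide whether the second one is true.

The difficulty is that disjoint real circles meet in complex points, and many circles may pass through the same complex point. So a count of the zeros of the field does not directly bound the number of circles. If the planes of the circles have no common point, we combine this count with an incidence theorem of Kroeker and Lund \cite{KL}. If they have a common point, the bound $2m-3$ fails for periodic circles in general. In that case we show that too many circles force a mirror symmetry of the orbits, and then none of the circles is a limit cycle.

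\section{Zeros of a vector field on an invariant conic}

Let $Q=\{q=0\}\subset\CC\PP^3$ be a smooth quadric defined over $\RR$. By a {\em vector field of degree $r$} on $Q$ ($r\ge1$) we mean a real section $v$ of $TQ\otimes\calO(r-1)$. Since $H^1(Q,\calO(r-1))=0$, it is induced by a derivation $V=\sum V_j\,\partial/\partial x_j$, where the $V_j$ are real forms of degree $r$ and $V(q)\in(q)$. Away from its zeros, $v$ defines a line field on the real surface $Q(\RR)$. A {\em limit cycle} is an isolated closed integral curve of this line field.

A holomorphic vector field tangent to a reduced curve vanishes at the singular points of the curve, because its local flow preserves them. We shall use this fact several times.

\begin{definition}
Let $\Pi_1,\dots,\Pi_N$ be distinct real planes and let $\Gamma_i=Q\cap\Pi_i$. The collection is {\em admissible} for $v$ if:
\begin{enumerate}
\item[1)] for $i\ne j$, the set $\Gamma_i\cap\Gamma_j$ has no real points;
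\item[2)] all the conics $\Gamma_i$ are smooth, except possibly one which is a pair of complex conjugate lines;
\item[3)] $v$ is tangent to each $\Gamma_i$ and does not vanish identically on it.
\end{enumerate}
\end{definition}

\begin{proposition}\label{propZeros}
Let $\Pi_1,\dots,\Pi_N$ be admissible for a field of degree $r$. For each $i$ there are at most $r$ distinct lines among the lines $\Pi_i\cap\Pi_j$, $j\ne i$.
\end{proposition}

\begin{proof}
The line $\Lambda=\Pi_i\cap\Pi_j$ is real and has no real point on $Q$. Hence it meets $Q$ transversally in two complex conjugate points. At these points $\Gamma_i$ and $\Gamma_j$ are transversal in $Q$, so $v$ vanishes there. A nonreal point lies on only one real line. Therefore distinct lines $\Lambda$ give disjoint pairs of zeros.

If $\Gamma_i$ is smooth, then $v|_{\Gamma_i}$ is a nonzero section of the line bundle $T\Gamma_i\otimes\calO(r-1)$. The sum of the indices of its zeros is $2+2(r-1)=2r$, so there are at most $r$ pairs.

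Let $\Gamma_i=L\cup\overline L$. Since $v$ is real, it does not vanish identically on $L$. Thus it has at most $r+1$ zeros on $L$. One of them is the real point $L\cap\overline L$, and each line $\Lambda$ gives another one.
\end{proof}

Now let $S\subset\RR^3$ be a quadric whose complex projective closure $Q$ is smooth. A {\em polynomial vector field of degree at most $m$ on $S$} is a vector field $X$ on $\RR^3$ which is tangent to $S$ and whose components are polynomials of degree at most $m$. A periodic orbit of $X|_S$ is {\em plane} if it lies in an affine plane. It is then an ellipse and coincides with the section of $S$ by that plane. On the sphere the plane periodic orbits are the circular ones. Let $\Pi_0=\{x_0=0\}$ be the plane at infinity.

\begin{proposition}\label{propAffine}
Let $m\ge2$, and suppose that $X$ has $d\ge1$ plane periodic orbits, lying in planes $\Pi_1,\dots,\Pi_d$. Then one of the following holds:
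\begin{enumerate}
\item[a)] $X|_S$ extends to a field of degree $m$ on $Q$ for which $\Pi_0,\Pi_1,\dots,\Pi_d$ is admissible;
\item[b)] $X|_S$ extends to a field of degree $m-1$ on $Q$ for which $\Pi_1,\dots,\Pi_d$ is admissible.
\end{enumerate}
\end{proposition}

\begin{proof}
The derivation $\sum_{j=1}^3x_0^mX_j(x/x_0)\,\partial/\partial x_j$ defines a field $v$ of degree $m$ on $Q$ which is tangent to $\Gamma_0$. For $i\ge1$ the periodic orbit $\Gamma_i(\RR)$ is Zariski dense in the smooth conic $\Gamma_i$. So $v$ is tangent to $\Gamma_i$ and is not identically zero on it.

The orbits are pairwise disjoint and do not meet $\Pi_0$, which gives condition~1). If $\Gamma_0$ is singular, it consists of two lines. They are not real, since otherwise they would meet $\Pi_1$ in real points.

Thus a) holds unless $v$ vanishes identically on $\Gamma_0$. In that case $v=x_0v'$, and $v'$ satisfies b).
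\end{proof}

\section{An upper bound for the number of plane limit cycles}

In this section we prove the following bound.

\begin{theorem}\label{theoremBound}
Let $X$ be a polynomial vector field of degree at most $m$ on $S$, $m\ge2$. If one of its plane periodic orbits is a limit cycle, then $X$ has at most $2m-3$ plane periodic orbits. In particular, $X$ has at most $2m-3$ plane limit cycles.
\end{theorem}

We deduce it from a projective statement.

\begin{theorem}\label{theoremProj}
Let $\Pi_1,\dots,\Pi_N$ be admissible for a field $v$ of degree $r$, and let $\Gamma_1(\RR)$ be a limit cycle of $v$. Then $N\le\max(r,\,2r-2)$.
\end{theorem}

The first ingredient is the three-dimensional case of \cite[Theorem~1.3]{KL}; see also \cite{BP}. We recall its proof.

\begin{lemma}[Kroeker--Lund]\label{lemmaKL}
If $N$ distinct points span $\RR\PP^3$, then one of them lies on at least $N/2+1$ of their connecting lines.
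\end{lemma}

\begin{proof}
One has $N\ge4$. If a plane contains more than $3N/4$ of the points, then a point outside it lies on more than $3N/4\ge N/2+1$ connecting lines. If a line contains $s>N/2$ of the points, then a point outside it lies on at least $s+1$ connecting lines, because the set is not coplanar.

In the remaining case we use Barthe's theorem \cite{B} in the form given in \cite[Lemma~2.1]{KL}. For each $\eps>0$ it provides a linear change of coordinates after which the points are represented by unit vectors $u_i\in\CC^4$ such that all eigenvalues of $T=\sum u_iu_i^*$ are at most $N/4+\eps$. Hence
$$
\sum_{i\ne j}|\langle u_i,u_j\rangle|^2=\operatorname{tr}T^2-N\le N(N/4+\eps)-N .
$$
Let a connecting line $\ell$ contain $s_\ell$ points. The corresponding partial sum of $T$ has rank $2$ and trace $s_\ell$. So the pairs on $\ell$ contribute at least $s_\ell^2/2-s_\ell$ to the left hand side. Letting $\eps\to0$ we get $\sum s_\ell(s_\ell-2)\le N^2/2-2N$. Since $\sum s_\ell(s_\ell-1)=N^2-N$, it follows that $\sum s_\ell\ge N(N/2+1)$.
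\end{proof}

Now suppose that $N\ge2$ and that the planes of an admissible collection have a common point $O$. We may take $O$ real, and then $O\notin Q$ by condition~1). Choose real coordinates $(x:z)$, $x=(x_0,x_1,x_2)$, such that
$$
O=(0:1),\qquad q=z^2-c(x),\qquad \Pi_i=\{l_i(x)=0\}.
$$
The projection $\pi:Q\to\CC\PP^2$ from $O$ is a double covering branched along the smooth conic $\{c=0\}$. Its covering involution is $\sigma(x:z)=(x:-z)$.

The homogeneous coordinate ring of $Q$ is $\RR[x]\oplus z\RR[x]$. In this ring write
$$
V(x_j)=a_j(x)+z\,b_j(x),\qquad V(z)=g(x)+z\,h(x),
$$
where $\deg a_j=r$ and $\deg b_j=r-1$. Regard $a=(a_j)$ and $b=(b_j)$ as derivations of $\RR[x]$. Since $v$ is tangent to $\Gamma_i$, both $a(l_i)$ and $b(l_i)$ are divisible by $l_i$. The part of the equation $V(q)=0$ which is even in $z$ reads $a(c)=2hc$. Thus $a$ is also tangent to the conic $\{c=0\}$.

Consider the form of degree $2r$
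$$
W=\det(x,a,b).
$$
This is the determinant which appears in Saito's criterion \cite{Sa}. At a point with $l_i(x)=0$, all three columns lie in the kernel of $l_i$. Hence $W$ is divisible by $l_1\cdots l_N$.

\begin{lemma}\label{lemmaSym}
If $C=\Gamma_1(\RR)$ is a limit cycle, then $W\not\equiv0$.
\end{lemma}

\begin{proof}
We use Poincar\'e's symmetry argument. Suppose that $W\equiv0$. At the points $(x:\pm z)$ the images of $v$ under $d\pi$ are the classes of $a\pm zb$ modulo $x$, and these classes are parallel. Hence $v$ and $\sigma_*v$ are parallel where $z\ne0$, and by continuity everywhere. Since $\sigma(C)=C$, the involution $\sigma$ preserves the line field of $v$ near $C$.

The restriction of $c$ to $\{l_1=0\}$ is a nondegenerate binary form. It takes a positive value because $C\neq\emptyset$. It is negative at the point $l_1=l_2=0$ by condition~1). Therefore it has two simple real zeros. This means that the fixed curve $M=\{z=0\}$ of $\sigma$ on $Q(\RR)$ crosses $C$ transversally in two points $P$ and $P'$.

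Take a point of $M$ close to $P$. Its integral curve follows one half of $C$ and meets $M$ again close to $P'$. The image of this arc under $\sigma$ is an integral arc which has the same end points and follows the other half of $C$. Thus all integral curves near $C$ are closed, and $C$ is not a limit cycle.
\end{proof}

\begin{lemma}\label{lemmaConic}
If $N>r$, then $W$ is divisible by $c$.
\end{lemma}

\begin{proof}
The derivation $a$ induces a section of $T\Delta\otimes\calO(r-1)$ on the conic $\Delta=\{c=0\}$. This bundle has degree $2r$. The section vanishes at all points of $\Delta\cap\{l_i=0\}$, since they are singular points of the invariant curve $\{c\,l_i=0\}$.

Two of the lines $\{l_i=0\}$ cannot meet on $\Delta$, because their common point would lift to a real point of $\Gamma_i\cap\Gamma_j$. The line $\{l_i=0\}$ is tangent to $\Delta$ only if $\Gamma_i$ is singular, and this happens for at most one $i$. So the section has at least $2N-1>2r$ distinct zeros and vanishes identically. Hence the columns $x$ and $a$ of $W$ are proportional along $\Delta$.
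\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoremProj}]
Suppose first that the planes have no common point. Then the corresponding points of the dual space span it, and their connecting lines correspond to the lines $\Pi_i\cap\Pi_j$. Lemma~\ref{lemmaKL} and Proposition~\ref{propZeros} give $N/2+1\le r$, that is, $N\le2r-2$.

Now suppose that the planes have a common point and that $N>r$. By Lemmas~\ref{lemmaSym} and~\ref{lemmaConic}, $W$ is a nonzero form of degree $2r$ divisible by $c\,l_1\cdots l_N$. Again $N\le2r-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoremBound}]
Take any $d$ plane periodic orbits, one of which is a limit cycle, and apply Proposition~\ref{propAffine}. In case a), Theorem~\ref{theoremProj} gives $d+1\le2m-2$. In case b), it gives $d\le\max(m-1,\,2m-4)\le2m-3$.
\end{proof}

\section{Vector fields with the maximal number of plane limit cycles}

\begin{theorem}\label{theoremSharp}
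Let $m\ge2$.
\begin{enumerate}
\item[1)] Let $S$ be a sphere, or any quadric with smooth projective closure which contains an ellipse. The maximal number of plane limit cycles of a polynomial vector field of degree at most $m$ on $S$ is $2m-3$.
\item[2)] The maximal number of circular limit cycles of a homogeneous polynomial vector field of degree $m$ on the unit sphere is $2m-3$ for odd $m$ and $2m-4$ for even $m$.
\end{enumerate}
In both cases the maximum is attained with hyperbolic limit cycles.
\end{theorem}

Our examples consist of two families of parallel ellipses; for planar examples with concentric circles see \cite{LRRS} and \cite{JS}. Let $S=\{z^2=c(x,y)\}$ in affine coordinates. For any polynomials $A$ and $B$ in $x,y,z$ the field
\begin{equation}\label{eqLift}
X=2zA\,\frac{\partial}{\partial x}+2zB\,\frac{\partial}{\partial y}
+(c_xA+c_yB)\,\frac{\partial}{\partial z}
\end{equation}
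is tangent to $S$. Its degree is at most $1+\max(\deg A,\deg B)$.

\begin{lemma}\label{lemmaHyp}
Let $p(x)$ and $s(y)$ be polynomials with simple real roots $x_i$ and $y_j$. Suppose that the planes $x=x_i$ and $y=y_j$ cut $S$ in pairwise disjoint ellipses. Let $\alpha(y)$ be a polynomial with all $\alpha(y_j)\ne0$, and let $\beta(x)$ be a polynomial without zeros on any of these ellipses. Put
$$
A=(\alpha(y)+\eps z)\,p(x),\qquad B=\beta(x)\,s(y).
$$
Then, for small $\eps>0$, all these ellipses are hyperbolic limit cycles of the field {\rm(\ref{eqLift})}.
\end{lemma}

\begin{proof}
On the ellipse $x=x_i$ one has $X=\beta s\cdot(0,2z,c_y)$. On the ellipse $y=y_j$ one has $X=(\alpha(y_j)+\eps z)\,p\cdot(2z,0,c_x)$. These vectors do not vanish, since the ellipses are smooth and pairwise disjoint. So the ellipses are periodic orbits.

If a periodic orbit is a regular level $f=0$ and $Xf=Kf$, then the logarithm of its multiplier is $\oint K\,dt$. For $f=x-x_i$ we use $dy=2z\beta s\,dt$ and get
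$$
\oint K\,dt=p'(x_i)\left(\oint\frac{\alpha(y)\,dy}{\beta(x_i)s(y)}+2\eps\oint z^2\,dt\right).
$$
For $f=y-y_j$ we use $dx=2z(\alpha(y_j)+\eps z)\,p\,dt$ and get
$$
\oint K\,dt=\frac{s'(y_j)}{\alpha(y_j)}\left(\oint\frac{\beta(x)\,dx}{p(x)}-2\eps\oint\beta(x)z^2\,dt\right).
$$
In each formula the first integrand is an exact 1-form on the ellipse, and the second integral is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoremSharp}]
1) The upper bound is Theorem~\ref{theoremBound}. Take an ellipse on $S$, shift its plane slightly, and then tilt it by a much smaller amount. This gives two disjoint ellipses in nonparallel planes. Choose affine coordinates in which these planes are $x=0$ and $y=0$. The $z$-axis is parallel to an elliptic section, so $z^2$ occurs in the equation of $S$. Completing the square we obtain $S=\{z^2=c(x,y)\}$.

Apply Lemma~\ref{lemmaHyp} with $\alpha=\beta=1$, $\deg p=m-2$, $\deg s=m-1$, and all roots close to $0$. The field has degree at most $m$ and has $2m-3$ hyperbolic plane limit cycles.

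2) The antipodal map sends orbits of a homogeneous field to orbits. So the circular limit cycles which are not great circles occur in pairs. On an invariant great circle the field has the form $T(\varphi)\,\partial/\partial\varphi$ with $T(\varphi+\pi)=(-1)^{m-1}T(\varphi)$. For even $m$ the function $T$ has a zero, and the circle is not periodic. Thus for even $m$ the number of circular limit cycles is even, hence at most $2m-4$.

For the examples choose linear coordinates in which the sphere is
$$
z^2=1-x^2-(y-x)^2 .
$$
Take the sets $\{x_i\}$ and $\{y_j\}$ symmetric about $0$, with $|x_i|<0.1$ and $1.2<|y_j|<1.4$. The corresponding sections are circles. They are pairwise disjoint because $|y|\le|x|+1$ on the sphere. For the same reason $x\ne0$ on the circles $y=y_j$. Put $\alpha=y$ and $\deg p=m-2$, and take
$$
\beta=1,\ \ \deg s=m-1\ \ \text{for odd }m,\qquad
\beta=x,\ \ \deg s=m-2\ \ \text{for even }m .
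$$
For even $m$ no $x_i$ is zero, so Lemma~\ref{lemmaHyp} applies in both cases. It gives $2m-3$ and $2m-4$ limit cycles respectively.

The degrees of all monomials of the field are at most $m$ and have the parity of $m$. Multiplying them by suitable powers of $x^2+(y-x)^2+z^2$ makes the field homogeneous of degree $m$ without changing it on the sphere.
\end{proof}

\section{Circles in the plane}

Write a planar polynomial system in the complex form $\dot w=F(w,\bar w)$.

\begin{theorem}\label{theoremPlane}
For $m\ge2$, the maximal number of circular limit cycles of an equation $\dot w=F(w,\bar w)$ with $\deg_wF\le m$ and $\deg_{\bar w}F\le m-1$ is $2m-3$.
\end{theorem}

\begin{proof}
Identify the plane with the paraboloid $\rho=w\bar w$. Circles correspond to the ellipses on it. The restrictions of polynomials of degree at most $m$ in $w,\bar w,\rho$ are exactly the polynomials of degree at most $m$ in each of $w$ and $\bar w$.

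So the equation defines a field of degree at most $m$ on the paraboloid if and only if both $\dot w=F$ and $\dot\rho=\bar wF+w\overline F$ are of this kind. This is equivalent to $\deg_wF\le m$ and $\deg_{\bar w}F\le m-1$. Now apply Theorem~\ref{theoremSharp}.
\end{proof}

The next example shows that Theorem~\ref{theoremBound} fails without the assumption that one of the orbits is a limit cycle. It also shows that many invariant circles do not imply Darboux integrability.

\begin{proposition}\label{propExample}
There is a planar polynomial vector field of degree at most $11$ which has $14$ circular periodic orbits and no Liouvillian first integral. On the paraboloid it has degree at most $6$.
\end{proposition}

\begin{proof}
Put $e=\sqrt5-2$ and consider
$$
\theta=(x^2-1)(x^2-e^2)(x+\sqrt5\,y)\frac{\partial}{\partial x}
+(y^2-1)(y^2-e^2)(y+\sqrt5\,x)\frac{\partial}{\partial y}.
$$
(Quintic fields with $14$ invariant lines go back to \cite{AGL}.) By \cite{MP}, $\theta$ defines a Hilbert modular foliation of degree $5$ on $\CC\PP^2$ with the following properties. Its invariant algebraic curves are exactly $15$ real lines, one of which is the line at infinity. It is preserved by the icosahedral group, which permutes these lines transitively.

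Choose a real line which avoids the zeros of $\theta$ and is not parallel to any of the $14$ affine invariant lines. Take a narrow parabola which has this line as its axis and contains the $14$ crossing points in its interior. The invariant lines cut out pairwise disjoint chords of the parabola, and these chords contain no zeros of $\theta$.

Pass to affine coordinates in which the parabola is $y=x^2$, and let $A$, $B$ be the components of $\theta$ in them. The field (\ref{eqLift}) on the paraboloid $z^2=y-x^2$ has degree at most $6$, and the preimages of the chords are periodic orbits. In the coordinates $(x,z)$ these orbits are circles, and the system is
$$
\dot x=2z\,A(x,x^2+z^2),\qquad \dot z=B(x,x^2+z^2)-2x\,A(x,x^2+z^2).
$$
It has degree at most $11$. Its 1-form $\omega$ is the pull-back of $\omega_0=B\,dx-A\,dy$.

Suppose that there is a Liouvillian first integral. By Singer's theorem \cite{Si} there is a closed rational 1-form $\eta$ with $d\omega=\eta\wedge\omega$. Averaging $\eta$ under $z\mapsto-z$ gives such a form $\eta_0$ for $\omega_0$. The homogeneous form $\Omega=x_0^7\omega_0$ on $\CC^3$ then satisfies $d\Omega=\xi\wedge\Omega$ with $\xi=\eta_0+7\,dx_0/x_0$. We replace $\xi$ by its average over the icosahedral group.

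The poles of $\xi$ are invariant, so they lie over the $15$ lines. By symmetry the $15$ residues are equal. By the residue theorem on a generic line their sum is $7$. Hence each of them is $7/15$.

On the other hand, consider the zero $(1,e)$ of $\theta$ in the original coordinates. It lies on the invariant lines $x=1$ and $y=e$, and the ratio of its eigenvalues is $\lambda=-(3+\sqrt5)/2$. Since $\lambda$ is irrational, there are formal coordinates $u_1,u_2$, with these lines as the axes, in which
$$
\omega_0=U\,u_1u_2\,\tau,\qquad \tau=\lambda\frac{du_1}{u_1}-\frac{du_2}{u_2},
$$
where $U$ is a unit. In this chart $\xi=d\log(Uu_1u_2)+\gamma\tau$, where $\gamma$ is a formal Laurent series with $d\gamma\wedge\tau=0$. The irrationality of $\lambda$ forces $\gamma$ to be constant. The two residues $1+\gamma\lambda$ and $1-\gamma$ are equal, so $\gamma=0$ and both residues are $1$. This is a contradiction.
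\end{proof}

\begin{remarks}
{\bf 1)} The field of Proposition~\ref{propExample} has more invariant circles than its degree, and it has neither a Darboux first integral nor a Darboux integrating factor. This contradicts the integrability statement of \cite{LRRS} quoted in the Introduction. Examples which do not have the normal forms used in \cite{LRRS} were given earlier in \cite{JS}.

{\bf 2)} Suppose that an equation $\dot w=F(w,\bar w)$ of total degree $n\ge2$ has an invariant circle, which we may centre at $0$. The highest Fourier coefficient of $\bar wF+w\overline F$ on this circle shows that $F$ contains no term $\bar w^n$. By Theorem~\ref{theoremPlane} the equation has at most $2n-3$ circular limit cycles. Examples with $n-1$ of them are given in \cite{LRRS}. Our method does not determine the exact maximum in terms of the total degree.

{\bf 3)} The construction in Proposition~\ref{propExample} applies to any planar field of degree $m-1$ with isolated zeros. It turns any finite set of real invariant lines into periodic ellipses of a field of degree at most $m$. So the problem of counting periodic circles which need not be limit cycles contains the problem of \cite{AGL} on the maximal number of invariant lines, which remains open.
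\end{remarks}

\begin{thebibliography}{99}

\bibitem{AGL} J.~C.~Art\'es, B.~Gr\"unbaum, J.~Llibre: On the number of invariant straight lines for polynomial differential systems. Pacific J. Math. {\bf 184} (1998).

\bibitem{B} F.~Barthe: On a reverse form of the Brascamp--Lieb inequality. Invent. Math. {\bf 134} (1998), 335--361.

\bibitem{BP} M.~de~Borbon, D.~Panov: A Miyaoka--Yau inequality for hyperplane arrangements. Preprint, 2024.

\bibitem{JS} S.~Jana, S.~Sarkar: Some remarks on polynomial vector fields in $\RR^2$. arXiv:2610.33226.

\bibitem{KL} M.~E.~Kroeker, B.~Lund: Ordinary lines, point degrees, and matroid density. arXiv:2610.21415.

\bibitem{LM} J.~Llibre, A.~C.~Murza: Darboux theory of integrability for real polynomial vector fields on $\mathbb S^n$. arXiv:1702.05495.

\bibitem{LP} J.~Llibre, C.~Pessoa: Invariant circles for homogeneous polynomial vector fields on the 2-dimensional sphere. Rend. Circ. Mat. Palermo {\bf 55} (2006), 63--81.

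\bibitem{LRRS} J.~Llibre, R.~Ram\'{\i}rez, V.~Ram\'{\i}rez, N.~Sadovskaia: The 16th Hilbert problem restricted to circular algebraic limit cycles. J. Differential Equations {\bf 260} (2016), 5726--5760.

\bibitem{MP} L.~G.~Mendes, J.~V.~Pereira: Hilbert modular foliations on the projective plane. Comment. Math. Helv. {\bf 80} (2005), 243--291.

\bibitem{P} J.~V.~Pereira: Vector fields, invariant varieties and linear systems. Ann. Inst. Fourier {\bf 51} (2001), 1385--1405.

\bibitem{Sa} K.~Saito: Theory of logarithmic differential forms and logarithmic vector fields. J. Fac. Sci. Univ. Tokyo Sect. IA Math. {\bf 27} (1980), 265--291.

\bibitem{Si} M.~F.~Singer: Liouvillian first integrals of differential equations. Trans. Amer. Math. Soc. {\bf 333} (1992), 673--688.

\end{thebibliography}

\end{document}
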